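# A SHORT PROOF, WITH CORRECTIONS, OF THE LIMIT THEOREM FOR SPECTRA WITH AN UNKNOWN POLE

Claude

*Autonomous unpublished manuscript*

We study the criterion proposed by Hidalgo (2005) for locating the pole $\lambda^0$ of a spectral density, and give a short, self-contained proof of its functional limit theorem. The criterion is shown to be uniformly close to a parabola with one random coefficient, so that no tightness argument is required. The theorem is false as originally stated, and we prove the corrected version under weaker conditions. The limiting mean is unchanged, but the covariance is half the stated one when $\lambda^0\in(0,\pi)$ and is zero when $\lambda^0=0$ or $\pi$. We also show that the global maximizer of the criterion does not attain the stated rate. Maximizing over a data-driven window restores that rate and, for an interior pole, asymptotic normality.

**1. Introduction.** Many stationary time series have cycles that are more persistent than those of an ARMA model but less rigid than a sinusoid. Such behavior corresponds to a spectral density with a pole,

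$$f(\lambda)\sim C|\lambda-\lambda^0|^{-\alpha}\quad\text{as }\lambda\to\lambda^0,\qquad 0<\alpha<1,\tag{1.1}$$

as in the Gegenbauer model of Gray, Zhang and Woodward [5]. Unless the cycle is seasonal, $\lambda^0$ usually has to be estimated.

For parametric $f$, Giraitis, Hidalgo and Robinson [3] found an $n$-consistent estimator. Without a parametric model, rates of convergence were obtained by Yajima [15] and Hidalgo and Soulier [8], and Müller and Prewitt [10] treated the peak of a bounded spectral density. Hidalgo [6] proposed to estimate $\alpha$ at every Fourier frequency and to select the frequency giving the largest value. His main result, Theorem 3.2 of [6], says that the rescaled increments of this criterion near $\lambda^0$ converge weakly to a Gaussian process. The proof treats finite-dimensional distributions and tightness separately. It relies on maximal inequalities under eight moments and on the periodogram theory of [7, 12]. We know of no other proof, and of no published correction.

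Our first objective is a simpler proof. It rests on three observations.

1. If the shift in frequency is placed on the weight function, a Taylor expansion of that function produces the limiting parabola, with a remainder that is bounded for all shifts at once.
2. To linearize the logarithm of the smoothed periodogram, an $L^1$ bound at one frequency at a time is enough.
3. In approximating the periodogram of the data by that of the innovations, orthonormality of the Fourier vectors controls the cross term. No cumulants, and no covariances of the data's Fourier transform at distinct frequencies, are needed.

The only limit theorem we invoke is Lyapunov's, and four moments suffice.

Our second objective is to correct the statements of [6]. Theorem 3.2 there cannot be proved as printed, because its covariance is wrong; see Remark 3.1. Theorem 3.1 and Corollary 3.3 there, which concern the global maximizer, fail for every admissible weight function. We prove this and give a modified estimator with the intended rate. We do not consider the two-step estimator of $\alpha$ in Theorem 3.4 of [6].

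Several ingredients are borrowed. The use of a random parabola comes from Eddy [2] and [6]. The decomposition and the Fejér kernel estimate in Lemma 5.2 follow Robinson [11, 12]. The closest later work is that of Giraitis and Koul [4], who obtain approximations and central limit theorems for weighted periodogram sums with a pole at zero. Lemma 5.1 starts from the same variance bound as their Proposition 2.1, but lets us bypass their cross-covariance estimates. The replacement argument in Proposition 4.3 is Lindeberg's, as extended to polynomials in [1, 9, 13].

Section 2 gives the definitions and conditions. Section 3 states the results, numbered like their counterparts in [6]. Section 4 proves them using two lemmas from Section 5, and Section 6 concludes.

**2. Regularity conditions and the estimators of the pole.** We observe $x_1,\dots,x_n$. For $j\in\mathbb Z$ let $\lambda_j=2\pi j/n$ and

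$$I_j=\frac1{2\pi n}\Big|\sum_{t=1}^n x_te^{it\lambda_j}\Big|^2,$$

except that $I_j=0$ when $n$ divides $j$. Given integer bandwidths $k_1$ and $k$, put

$$N=2k_1+1,\qquad \ddot f_q=\frac1N\sum_{|j|\le k_1}I_{q+j},\qquad \hat f_q=\max(\ddot f_q,n^{-1}).$$

For a weight function $\psi$ on $(0,1)$, the criterion of [6] is

$$\hat\alpha(\lambda_q)=\frac1{2\bar h_\psi k}\sum_{p=1}^k\psi(p/k)\,(\log\hat f_{q+p}+\log\hat f_{q-p}),\tag{2.1}$$

where $\bar h_\psi=-k^{-1}\sum_{p=1}^k\psi(p/k)\log(p/k)$.

Let $\lambda_s$ be a Fourier frequency closest to $\lambda^0\in[0,\pi]$. Among $q=0,\dots,[n/2]$, let

- $\hat q$ maximize $\hat\alpha(\lambda_q)$, so that $\lambda_{\hat q}$ is the estimator of [6];
- $\check q$ maximize $\ddot f_q$;
- $\tilde q$ maximize $\hat\alpha(\lambda_q)$ subject to $|q-\check q|\le\rho k$, for a constant $\rho>0$.

The following conditions are those of [6]. We write $\Delta(\lambda)$ for the distance from $\lambda$ to $\{\pm\lambda^0\}+2\pi\mathbb Z$, and $D$ for a constant that may change from line to line.

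CONDITION C.1. $f=\Delta^{-\alpha}g$ with $0<\alpha<1$, where $g$ is even, $2\pi$-periodic, bounded above and away from zero, and twice continuously differentiable on $(0,\pi)$.

CONDITION C.2. $x_t=\sum_{j\ge0}\beta_j\varepsilon_{t-j}$ with $\sum\beta_j^2<\infty$. The $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and $E|\varepsilon_t|^{2\tau}<\infty$ for some $\tau\ge4$.

CONDITION C.3. In a punctured neighborhood of $\lambda^0$, $\beta(\lambda)=\sum_j\beta_je^{ij\lambda}$ is differentiable and $|\beta'(\lambda)|\le D|\beta(\lambda)|/|\lambda-\lambda^0|$.

CONDITION C.4. $k=O(n^{4/5})$ and, for some $\iota>0$,

$$k^{1+\iota}k_1^{-2}+k^{-2}k_1^3\log k+nk_1^{-(\tau^2+2)/(2\tau)}\to0.$$

CONDITION C.5. $\psi''$ exists and is Hölder continuous of order $1/2$, $|\psi(u)|\le D\min(u^2,1-u)$, $\int_0^1\psi=0$, and

$$h_\psi=-\int_0^1\psi(u)\log u\,du>0,\qquad \bar\psi''=\int_0^1\psi''(u)\log u\,du>0.$$

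As in [6], where $g$ is expanded to second order about $\lambda^0$ in all cases, the smoothness in Condition C.1 is understood to hold across $\lambda^0$ when $\lambda^0=0$ or $\pi$.

Under Condition C.4 both bandwidths exceed a positive power of $n$. Moreover, $k^{1/2}/k_1=o(k^{-\iota/2})$ and $k_1^2k^{-3/2}=o(k^{-1/6})$. Hence

$$\big(k^{1/2}k_1^{-1}+k_1^2k^{-3/2}\big)\log^3n\to0,\qquad k=O(n^{4/5}).\tag{2.2}$$

In particular, $k^{1/2}=o(k_1)$ and $k_1=o(k^{3/4})$.

**3. Statistical properties of the criterion and the estimators.** We first describe where the two unrestricted maximizers lie.

THEOREM 3.1. *Under Conditions* C.1–C.5:

(a) *There is $\epsilon>0$ such that $\Pr\{|\hat q-s|\le\epsilon k\}\to0$.*

(b) $\check q-s=o_p(k)$.

Part (a) contradicts the rate $\hat q-s=O_p(k^{1/2})$ asserted in [6]. The argument there takes the deterministic approximation to the criterion to be nonincreasing in $|q-s|$. In fact the pole is a local maximum of that approximation, but never a global one.

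We now come to the main result, whose proof does not use Theorem 3.1. Let

$$\hat\xi_n(v)=k\big(\hat\alpha(\lambda_{s+[k^{1/2}v]})-\hat\alpha(\lambda_s)\big),\qquad \varsigma=\int_0^1\psi'(u)^2\,du.$$

THEOREM 3.2. *Under Conditions* C.1–C.5, *for every $M>0$, $\hat\xi_n$ converges weakly in $\mathbb D[-M,M]$ to the continuous Gaussian process $\xi$ with*

$$E\xi(v)=-\frac{\alpha\bar\psi''}{2h_\psi}v^2,\qquad \operatorname{Cov}(\xi(v_1),\xi(v_2))=\begin{cases}\dfrac{\varsigma v_1v_2}{2h_\psi^2},&\lambda^0\in(0,\pi),\\[2mm]0,&\lambda^0\in\{0,\pi\}.\end{cases}$$

*This remains true if only $E\varepsilon_t^4<\infty$ is assumed and Condition* C.4 *is replaced by* (2.2).

REMARK 3.1. The covariance stated in [6] is $h_\psi^{-2}\varsigma v_1v_2$ for every $\lambda^0$. For an interior pole, the two sides make asymptotically independent contributions, each with variance $\varsigma v^2/(2h_\psi)^2$. These add to half the stated value.

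At the boundary the error can be seen directly. If $\lambda^0=0$, then $\hat\alpha(\lambda_{-q})=\hat\alpha(\lambda_q)$ identically, whereas the stated limit has $\xi(v)\ne\xi(-v)$ almost surely for $v\neq0$.

COROLLARY 3.3. *Assume Conditions* C.1–C.5. *There is $\rho_0>0$, depending only on $\psi$, such that for $0<\rho\le\rho_0$,*

$$\frac{n(\lambda_{\tilde q}-\lambda^0)}{2\pi k^{1/2}}\ \xrightarrow{d}\ \begin{cases}\mathcal N\big(0,\ \varsigma/\{2(\alpha\bar\psi'')^2\}\big),&\lambda^0\in(0,\pi),\\0,&\lambda^0\in\{0,\pi\}.\end{cases}$$

**4. Auxiliary results and proofs.** Throughout, $n$ is large. Define

$$V_j=n^{-1/2}\sum_{t=1}^n\varepsilon_te^{it\lambda_j},\qquad \eta_j=|V_{s+j}|^2-1,\qquad U_p=\frac1N\sum_{|j|\le k_1}\eta_{p+j}.$$

We have $E\eta_j=0$. For real $a_j$ supported on at most $n$ consecutive integers, Lemma 5.1 gives

$$E\Big(\sum_ja_j\eta_j\Big)^2\le D\sum_ja_j^2,\qquad\text{and so}\qquad EU_p^2\le D/k_1.\tag{4.1}$$

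4.1. *Proof of Theorem* 3.2. Let $K(u)=\psi(|u|)$ for $0<|u|<1$, and $K(u)=0$ otherwise. Condition C.5 gives $\psi(0+)=\psi'(0+)=\psi(1-)=0$. Thus $K$ is even and Lipschitz on $\mathbb R$, $\int K=0$, and $K''$ is Hölder of order $1/2$ on $(-1,1)$. We set $K'=K''=0$ outside $(-1,1)$, so that $K'$ is odd and $|K'(u)|\le D|u|$. Then (2.1) reads

$$\hat\alpha(\lambda_{s+t})=\frac1{2\bar h_\psi k}\sum_pK\Big(\frac{p-t}k\Big)\log\hat f_{s+p}.\tag{4.2}$$

Proposition 4.1 linearizes $\log\hat f_{s+p}$. Proposition 4.2 turns (4.2) into a parabola whose only random coefficient is

$$S_n=k^{-1/2}\sum_pK'(p/k)U_p,$$

and Proposition 4.3 finds the limit of $S_n$.

Put $|p|_+=\max(|p|,1)$ and $\varphi_p=(2\pi|p|_+/n)^{-\alpha}g(\lambda_{s+p})$, and define $e_p$ by

$$\log\hat f_{s+p}=\log\varphi_p+U_p+e_p.\tag{4.3}$$

PROPOSITION 4.1. *For fixed $A$, uniformly in $|p|\le Ak$,*

$$E|e_p|\le D\delta_p\log^2n,\qquad\text{where }\ \delta_p=\frac1{k_1}+\frac{k_1^2}{(k_1+|p|)^2}.$$

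PROOF. Since $I_j\le\sum_tx_t^2$, Jensen's inequality gives $0\le E\log(n\hat f_{s+p})\le\log(Dn^2)$. Also $D^{-1}\le\varphi_p\le Dn$. Hence $E|e_p|\le D\log n$, which settles the case $|p|\le2k_1$.

Now let $|p|>2k_1$. Put $\theta=n(\lambda_s-\lambda^0)/2\pi$, so that $|\theta|\le1/2$. For $|j|\le k_1$, Taylor's formula gives

$$a_j:=\frac{f(\lambda_{s+p+j})}{\varphi_p}=\Big(1+\frac{j+\theta}p\Big)^{-\alpha}\frac{g(\lambda_{s+p+j})}{g(\lambda_{s+p})}=1+\gamma_p\frac jp+O(\delta_p),$$

where $\gamma_p$ is bounded and does not depend on $j$. Thus $a_j-1=O(k_1/|p|)$ and, because $\sum_{|j|\le k_1} j=0$, $N^{-1}\sum_ja_j-1=O(\delta_p)$.

With $Z=\ddot f_{s+p}/\varphi_p-1$,

$$Z-U_p=\frac1N\sum_ja_j\Big(\frac{I_{s+p+j}}{f(\lambda_{s+p+j})}-|V_{s+p+j}|^2\Big)+\frac1N\sum_j(a_j-1)\eta_{p+j}+\Big(\frac1N\sum_ja_j-1\Big).$$

By Lemma 5.2, the first term has $L^1$ norm at most $Dk_1^{-1}\log n$. By (4.1), the second has $L^2$ norm at most $Dk_1^{1/2}/|p|\le D(k_1^{-1}+k_1^2/p^2)$. Therefore

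$$E|Z-U_p|\le D\delta_p\log n.\tag{4.4}$$

Next, $\hat f_{s+p}/\varphi_p=\max\{1+Z,(n\varphi_p)^{-1}\}$ and $n^{-3}\le(n\varphi_p)^{-1}\le1/2$. Considering the cases $|Z|\le1/2$, $Z>1/2$ and $-1\le Z<-1/2$ in turn, we obtain

$$\big|\log(\hat f_{s+p}/\varphi_p)-Z\big|\le D\min(Z^2,|Z|)\log n\le D\big(U_p^2+|Z-U_p|\big)\log n.$$

The last step holds because either $|Z|\le2|U_p|$ or $|Z|\le2|Z-U_p|$. Take expectations and use (4.1) and (4.4). □

PROPOSITION 4.2. *Uniformly in integers $|t|\le k/2$, with $v=t/k^{1/2}$,*

$$2\bar h_\psi k\big(\hat\alpha(\lambda_{s+t})-\hat\alpha(\lambda_s)\big)=-\alpha v^2\big\{\bar\psi''+O(|t/k|^{1/2})\big\}-vS_n+(1+v^2)\,o_p(1).\tag{4.5}$$

*The constant in the $O$ term depends only on $\psi$.*

PROOF. Assume $t\ne0$, and let all sums run over $|p|\le2k$. Put

$$d_p=K\Big(\frac{p-t}k\Big)-K\Big(\frac pk\Big),\qquad r_p=d_p+\frac tkK'\Big(\frac pk\Big).$$

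From $|K'(u)|\le D|u|$ and $k^{1/2}\le k_1$,

$$|d_p|\le Dk^{-2}|t|(|p|+|t|)\le D(1+v^2)k^{-3/2}(k_1+|p|).\tag{4.6}$$

Call $p$ an *edge* index if $\big||p|-k\big|\le|t|$. There are at most $6|t|$ of these. Taylor's formula at the other indices, and the Lipschitz bound at the edge indices, give

$$r_p=\frac{t^2}{2k^2}K''\Big(\frac pk\Big)+O(|t/k|^{5/2})+O(|t/k|)\,\mathbf 1\{p\text{ is an edge index}\}.\tag{4.7}$$

Let $\ell_p=\log(|p|_+/k)$. By (4.2), (4.3) and $\sum d_p=0$, the left side of (4.5) equals

$$-\alpha\sum d_p\ell_p+\sum d_p\log g(\lambda_{s+p})+\sum d_pU_p+\sum d_pe_p.$$

*First sum.* As $K'$ is odd and $\ell_p$ is even, $\sum d_p\ell_p=\sum r_p\ell_p$. We have $\sum|\ell_p|=O(k)$, and $\ell_p=O(|t/k|)$ at edge indices. Also $k^{-1}\sum K''(p/k)\ell_p\to2\bar\psi''$. So (4.7) yields

$$\sum d_p\ell_p=v^2\big\{\bar\psi''+o(1)+O(|t/k|^{1/2})\big\}.$$

*Second sum.* Expanding about $\lambda^0$, write $\log g(\lambda_{s+p})=P(p)+o(k^2/n^2)$, where $P$ is a quadratic polynomial. Since $K$ is even and Lipschitz with integral zero, $\sum pK(p/k)=0$ and $\sum K(p/k)=O(1)$. Hence

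$$\sum d_pP(p)=\sum K(p/k)\{P(p+t)-P(p)\}=\{P(t)-P(0)\}\sum K(p/k)=O(k/n).$$

Since $\sum|d_p|\le D|t|$, the remainder contributes $o(|t|k^2/n^2)=o(|v|)$, by (2.2).

*Third sum.* This equals $-vS_n+\sum r_pU_p$. By (4.7), $\sum r_p^2\le D|t|^3/k^2=D|v|^3k^{-1/2}$. The Cauchy–Schwarz inequality gives

$$\Big(\sum r_pU_p\Big)^2\le D|v|^3\cdot k^{-1/2}\sum U_p^2.$$

The last factor does not involve $t$, and by (4.1) its mean is $O(k^{1/2}/k_1)=o(1)$.

*Fourth sum.* By (4.6), its modulus is at most $D(1+v^2)$ times $k^{-3/2}\sum(k_1+|p|)|e_p|$. This variable does not involve $t$ either. By Proposition 4.1 and (2.2), its mean is at most

$$D\big(k^{1/2}k_1^{-1}+k_1^2k^{-3/2}\log n\big)\log^2n\to0.\qquad\square$$

PROPOSITION 4.3. *If $\lambda^0\in(0,\pi)$, then $S_n\xrightarrow{d}\mathcal N(0,2\varsigma)$. If $\lambda^0\in\{0,\pi\}$, then $S_n=o_p(1)$.*

PROOF. We have

$$S_n=k^{-1/2}\sum_jb_j\eta_j,\qquad b_j=\frac1N\sum_{|l|\le k_1}K'\Big(\frac{j+l}k\Big).$$

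The sequence $b_j$ is odd and bounded, vanishes for $|j|>2k$, and satisfies $|b_j-b_{j-1}|\le D/k_1$. Except at $O(k_1)$ indices near $\pm k$, $b_j=K'(j/k)+O(k_1/k)$. Thus $k^{-1}\sum b_j^2\to2\varsigma$.

Suppose $\lambda^0\in\{0,\pi\}$. Since $|V_j|$ is even and $n$-periodic in $j$, we have $\eta_j=\eta_{\kappa-j}$, where $\kappa=n\lambda^0/\pi-2s\in\{0,\pm1\}$. Hence $2S_n=k^{-1/2}\sum(b_j-b_{j-\kappa})\eta_j$, and (4.1) gives $ES_n^2\le D/k_1^2$.

Suppose $\lambda^0\in(0,\pi)$. Then the frequencies $\lambda_{s+j}$, $|j|\le2k$, lie in $(0,\pi)$. For Gaussian innovations the $|V_{s+j}|^2$ are therefore independent standard exponential variables, and Lyapunov's theorem gives the claim.

For general innovations, $\sum b_j=0$ implies

$$S_n=\sum_{u,t=1}^nc_{u-t}\varepsilon_u\varepsilon_t,\qquad c_t=\frac1{nk^{1/2}}\sum_jb_j\cos(t\lambda_{s+j}),\qquad c_0=0.$$

By Parseval's identity, $\sum_uc_{u-t}^2\le D/n$ for each $t$. Replace $\varepsilon_1,\dots,\varepsilon_n$, one at a time, by independent standard normal variables. Because $c_0=0$, at step $t$ the form is $S'+\varepsilon_tL$, where $(S',L)$ is independent of both $\varepsilon_t$ and its replacement, and

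$$EL^4\le D\Big(\sum_uc_{u-t}^2\Big)^2\le Dn^{-2}.$$

The two variables have the same first two moments. By Taylor's formula, the step changes the characteristic function at $y$ by at most $D|y|^3E|L|^3\le D|y|^3n^{-3/2}$. The total change over the $n$ steps tends to zero. □

Since $\bar h_\psi\to h_\psi$ and $S_n=O_p(1)$, Proposition 4.2 with $t=[k^{1/2}v]$ gives

$$\sup_{|v|\le M}\Big|\hat\xi_n(v)+\frac{\alpha\bar\psi''v^2+vS_n}{2h_\psi}\Big|=o_p(1).$$

The parabola in this display is a continuous function of $S_n$ in the supremum norm. Theorem 3.2 now follows from Proposition 4.3. □

4.2. *Proof of Corollary* 3.3. Choose $\rho_0\le1/4$ so that the $O$ term in (4.5) has modulus at most $\bar\psi''/2$ for $|t|\le2\rho_0k$. By Theorem 3.1(b), with probability tending to one, the set searched by $\tilde q$ lies within $2\rho k$ of $s$ and contains every $q\in\{0,\dots,[n/2]\}$ within $\rho k/2$ of $s$.

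Put $\tilde v=(\tilde q-s)/k^{1/2}$. Comparing $\tilde q$ with $s$ in (4.5),

$$0\le-\tfrac12\alpha\bar\psi''\tilde v^2+|\tilde vS_n|+(1+\tilde v^2)\,o_p(1).$$

Thus $\tilde v=O_p(1)$. If $\lambda^0\in\{0,\pi\}$, then $S_n=o_p(1)$ and so $\tilde v=o_p(1)$.

If $\lambda^0\in(0,\pi)$, let $v_n=-S_n/(2\alpha\bar\psi'')$. For $v=O_p(1)$, the right side of (4.5) is $\alpha\bar\psi''\{v_n^2-(v-v_n)^2\}+o_p(1)$. Comparing $\tilde q$ with $s+[k^{1/2}v_n]$ gives $\tilde v-v_n=o_p(1)$. Proposition 4.3 and $|\lambda_s-\lambda^0|\le\pi/n$ complete the proof. □

4.3. *Proof of Theorem* 3.1. (a) By Proposition 4.1 and (4.1), $k^{-1}\sum_{|p|\le Ak}E|U_p+e_p|\to0$ for every fixed $A$. Insert (4.3) in (4.2) and use $\sum K(p/k)=O(1)$. Uniformly for $t/k$ in bounded sets, we get $\hat\alpha(\lambda_{s+t})=\alpha\Lambda(t/k)+o_p(1)$, where

$$\Lambda(x)=-\frac1{2h_\psi}\int K(u-x)\log|u|\,du=-\frac1{2h_\psi}\int_0^1\psi(u)\log|u^2-x^2|\,du.$$

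The function $\Lambda$ is even and continuous, with $\Lambda(0)=1$. Since $\int\psi=0$, $\Lambda(x)\to0$ as $x\to\infty$. By Fubini's theorem and the substitution $x=uy$,

$$\int_0^\infty\frac{1-\Lambda(x)}{x^2}\,dx=\frac1{2h_\psi}\int_0^1\frac{\psi(u)}u\,du\int_0^\infty\frac{\log|1-y^2|}{y^2}\,dy=0.$$

Indeed, the last integrand is absolutely integrable. Its primitive $(1-y^{-1})\log|1-y|-(1+y^{-1})\log(1+y)$ extends continuously through $y=1$ and tends to zero at both $0$ and $\infty$.

As $1-\Lambda(x)>0$ for large $x$, there must be an $x_0>0$ with $\Lambda(x_0)>1$. Choose $\epsilon$ with $\max_{|x|\le\epsilon}\Lambda(x)<\Lambda(x_0)$. One of $s\pm[x_0k]$ lies in $\{0,\dots,[n/2]\}$. With probability tending to one, the criterion there exceeds all its values on $|q-s|\le\epsilon k$.

(b) We use Whittle's inequality [14]: if the $\varepsilon_t$ are i.i.d. and centered with $E|\varepsilon_t|^{2\tau}<\infty$, $\tau\ge2$, then $Q=\sum a_{ut}\varepsilon_u\varepsilon_t$ satisfies

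$$E|Q-EQ|^\tau\le D\Big(\sum a_{ut}^2\Big)^{\tau/2}.$$

It extends to infinite forms by Fatou's lemma.

Put $y=(n/k)^\alpha$. Take $p=\pm[(kk_1)^{1/2}]$, with the sign chosen so that $0\le s+p\le n/2$. Proposition 4.1 and (4.1) give $\hat f_{s+p}/\varphi_p\to1$ in probability, so $\ddot f_{s+p}/y\to\infty$ in probability. It therefore suffices to show, for each $\epsilon>0$, that

$$\max\{\ddot f_q:\ 0\le q\le n/2,\ |q-s|\ge\epsilon k\}=O_p(y).\tag{4.8}$$

Write $x_t=x_t'+x_t''$, where the two parts have transfer functions $\beta\mathbf 1\{\Delta>\epsilon k/n\}$ and $\beta\mathbf 1\{\Delta\le\epsilon k/n\}$. Their periodograms satisfy $I_j\le2I_j'+2I_j''$.

Every index $j$ entering (4.8) has $\Delta(\lambda_j)\ge2\epsilon k/n$. The spectral density of $x''$ has integral at most $Dyk/n$. The Fejér kernel bound (5.1) below then gives $EI_j''\le Dyk/\{n\Delta(\lambda_j)\}^2$. The sum of these bounds over the indices concerned is $O(y)$, so $x''$ contributes $O_p(y)$ to (4.8).

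The spectral density of $x'$ is at most $Dy$. So, for a block $B$ of $N$ consecutive indices, $Q_B=\sum_{j\in B}I_j'$ is a nonnegative quadratic form in the innovations, with rank at most $2N$ and operator norm at most $Dy$. Hence $EQ_B\le DyN$, and its squared coefficients sum to at most $Dy^2N$. Whittle's inequality gives

$$\Pr\{Q_B>EQ_B+yN\}\le DN^{-\tau/2}.$$

Cover the indices by $O(n/k_1)$ disjoint blocks. By Condition C.4, $nk_1^{-1-\tau/2}\to0$, so $\max_BQ_B=O_p(yN)$. Each average $\ddot f_q$ meets at most two blocks, and (4.8) follows. □

**5. Technical lemmas.** Both lemmas need only four moments. For a complex variable, $\operatorname{Var}X$ means $E|X-EX|^2$.

LEMMA 5.1. *Let $J$ be a set of integers that are distinct modulo $n$. For $j\in J$, let $R_j=\sum_{u\in\mathbb Z}r_{ju}\varepsilon_u$ with square summable complex coefficients. Then*

$$\operatorname{Var}\Big(\sum_{j\in J}R_j\bar V_j\Big)\le D\sum_{j\in J}E|R_j|^2.$$

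PROOF. The sum is $\sum_{u\in\mathbb Z}\sum_{t=1}^na_{ut}\varepsilon_u\varepsilon_t$, with $a_{ut}=n^{-1/2}\sum_jr_{ju}e^{-it\lambda_j}$. The variables $\varepsilon_t^2-1$ and $\varepsilon_u\varepsilon_t$, $u<t$, are uncorrelated and have bounded variances. So the variance is at most $D\sum_{u,t}|a_{ut}|^2$. By orthonormality of the Fourier vectors, $\sum_t|a_{ut}|^2=\sum_j|r_{ju}|^2$. Now sum over $u$. □

LEMMA 5.2. *Fix $A$. Let $J$ be a set of at most $N$ integers with $k_1<|j-s|\le Ak$, and let the $a_j$ be real with $|a_j|\le A$. Then*

$$E\Big|\sum_{j\in J}a_j\Big(\frac{I_j}{f(\lambda_j)}-|V_j|^2\Big)\Big|\le D\log n.$$

PROOF. Put $R_j=\beta(\lambda_j)^{-1}n^{-1/2}\sum_{t=1}^nx_te^{it\lambda_j}-V_j$. Since $|\beta|^2=2\pi f$,

$$I_j/f(\lambda_j)-|V_j|^2=|R_j|^2+2\operatorname{Re}(R_j\bar V_j).$$

By Lemma 5.1, the expectation to be bounded is at most

$$D\sum_{j\in J}\big(E|R_j|^2+|ER_j\bar V_j|\big)+D\Big(\sum_{j\in J}E|R_j|^2\Big)^{1/2}.$$

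It thus suffices to prove that $E|R_j|^2+|ER_j\bar V_j|\le Dk_1^{-1}\log n$.

Let $B(x)=\beta(\lambda_j+x)/\beta(\lambda_j)-1$, and let

$$F(x)=\frac1{2\pi n}\Big|\sum_{t=1}^ne^{itx}\Big|^2\le D\min\Big(n,\frac1{nx^2}\Big),\qquad|x|\le\pi.\tag{5.1}$$

The isometry $\varepsilon_t\mapsto e^{-it\lambda}$ into $L^2(d\lambda/2\pi)$ sends $x_t$ to $\beta(\lambda)e^{-it\lambda}$. Hence

$$E|R_j|^2=\int_{-\pi}^\pi|B|^2F,\qquad ER_j\bar V_j=\int_{-\pi}^\pi BF.$$

Put $\delta=|\lambda_j-\lambda^0|$, so that $k_1/n\le\delta\le Dk/n$.

For $|x|\le\delta/2$, Conditions C.1 and C.3 and the fundamental theorem of calculus give $|B(x)|\le D|x|/\delta$. This range contributes at most $D\delta^{-1}\int|x|F\le D(n\delta)^{-1}\log n$ to $\int(|B|+|B|^2)F$.

For $|x|>\delta/2$, Condition C.1 gives

$$|B(x)|+|B(x)|^2\le D\big\{1+(\delta/\Delta(\lambda_j+x))^\alpha\big\}.$$

The second term in braces is at most 1 outside the set $\{\Delta(\lambda_j+x)<\delta\}$. Its integral over that set is $O(\delta)$, because $\alpha<1$. By (5.1), this range contributes at most

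$$\frac Dn\Big(\int_{|x|>\delta/2}\frac{dx}{x^2}+\frac{\delta}{\delta^2}\Big)\le\frac D{n\delta}.$$

Since $n\delta\ge k_1$, the lemma follows. □

**6. Conclusions.** The functional limit theorem of [6], in corrected form, follows from a pointwise $L^1$ approximation of the log smoothed periodogram, a Taylor expansion of the weight, and a central limit theorem for a single quadratic form. Eight moments and the last restriction in Condition C.4 are not needed for it. The limit is random for an interior pole and deterministic at $0$ and $\pi$, where symmetry cancels the linear term. To turn it into a limit law for an estimator of the pole, the criterion has to be maximized locally, for instance around the peak of the smoothed periodogram.
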